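\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\bV}{\mathbf V}
\newcommand{\bF}{\mathbf F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oM}{\overline M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Polyhomogeneity up to infinite time]{Polyhomogeneity of Ricci-flat QALE metrics and of the K\"ahler--Ricci flow up to infinite time}
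\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Joyce's Ricci-flat QALE metrics on crepant resolutions of $\C^m/G$ have a complete polyhomogeneous expansion at infinity, whatever the depth of the singularities. We then consider the K\"ahler--Ricci flow starting from any polyhomogeneous QALE K\"ahler metric. It exists for all time and tends to Joyce's metric, and we prove that it is polyhomogeneous on a compactification of space-time that includes $t=\infty$. The initial metric need not be close to the limit, nor asymptotically Einstein.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

This article concerns the Ricci flow on a non-compact manifold when distance and time both become infinite, and the behaviour at infinity of the limiting metric. A complete metric of bounded curvature generates a short-time flow by Shi \cite{Shi}, and this flow is unique by Chen and Zhu \cite{CZ}. On a compact Calabi--Yau manifold, Cao \cite{Cao} showed that the K\"ahler--Ricci flow converges to a Ricci-flat metric. Chau and Tam \cite{CT} obtained a non-compact analogue when the Ricci potential decays. Near suitable Ricci-flat ALE metrics, convergence holds without a K\"ahler assumption \cite{DK,KP}.

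The flow is also known to preserve many kinds of spatial asymptotics. Lott and Zhang \cite{LZ1,LZ2} studied the leading term on quasi-projective manifolds. Complete expansions were obtained by Rochon and Zhang \cite{RZ} for cusps along a smooth divisor, and by Bahuaud \cite{Ba} and Rochon \cite{Ro} for real and complex hyperbolic ends. Ammar \cite{Am} allowed compactifications with corners, using the Lie structures at infinity of \cite{ALN}. For fibred Lie structures, he proved that polyhomogeneity persists along the Ricci--DeTurck flow for a short time, and for as long as the flow exists if the initial metric is asymptotically Einstein. His results concern bounded time intervals, which leaves the following questions.

\smallskip
\emph{When the compactification has corners, is the limit of the flow polyhomogeneous? Does the flow have a single expansion valid up to $t=\infty$?}
\smallskip

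One cannot simply let $t\to\infty$ in the spatial expansion. Its coefficients at finite time are determined at infinity, while those of a Ricci-flat limit contain global information.

For compactifications with boundary, polyhomogeneity of K\"ahler--Einstein metrics goes back to Lee and Melrose \cite{LM}. It holds for asymptotically cylindrical and conical Calabi--Yau metrics by Conlon, Mazzeo and Rochon \cite{CMR}, and in related settings by \cite{Be,MZ}. The basic Ricci-flat examples with corners are Joyce's quasi-asymptotically locally Euclidean (QALE) metrics \cite{Jo}. Their Fredholm theory is due to Degeratu and Mazzeo \cite{DM}, and their compactification to Conlon, Degeratu and Rochon \cite{CDR}. Following an approach of Melrose, Dimakis and Rochon \cite{DR} obtained smooth expansions for Nakajima quiver varieties, using their description as hyperk\"ahler quotients. Joyce's metrics have no such description in general, and to our knowledge no complete expansion was known for them.

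We answer both questions for QALE K\"ahler metrics. Let $G\subset \mathrm{SU}(m)$ be a finite group fixing no nonzero vector, and let $X$ be a crepant resolution of $\C^m/G$. The compactifications below are described in Definition~\ref{charts}.

\begin{main}\label{A}
Every Ricci-flat QALE K\"ahler metric on $X$ is polyhomogeneous on the manifold with corners $\overline X$, with nonnegative integer exponents.
\end{main}

\begin{main}\label{B}
Let $\omega_0$ be a polyhomogeneous QALE K\"ahler metric on $X$, and let $\omega$ be Joyce's Ricci-flat metric in its class. The solution of
\[
\partial_t\omega(t)=-\Ric(\omega(t)),\qquad \omega(0)=\omega_0,
\]
exists for all $t\ge0$ and is polyhomogeneous on the compactification of $X\times[0,\infty)$. It agrees with $\omega$ on every face lying over $t=\infty$. In particular $\omega(t)\to\omega$ uniformly with all derivatives, at a polynomial rate.
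\end{main}

The main content of Theorem~\ref{B} is the expansion. On compact sets it gives
\[
\omega(t)\sim\omega+\sum_{s>0,\,p} t^{-s/2}(\log t)^p\,\ddb\psi_{s,p}.
\]
It also gives a spatial expansion at finite time, an expansion in self-similar terms where $|z|\approx\sqrt t$, and expansions along every singular stratum. All of these are compatible at the corners. We do not treat the non-flat cones of \cite{CDR}, and we do not decide whether logarithms actually occur in Theorem~\ref{A}.

As in \cite{LM,RZ,CMR}, we combine a linear regularity theorem with a bootstrap. As in \cite{Jo,CDR,Am}, we use induction on the fibres of the boundary. The difficulty is that the equations at different faces are coupled in both directions. Summing a full series at one face can create uncontrolled exponents and logarithms at another. We therefore solve only to finite order at the lower faces, and accept finitely differentiable data at the top face. We also regard space-time as one more QALE space, so that a single linear argument serves both theorems.

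Section~1 describes the compactifications and the function spaces. Section~2 treats linear equations, and Section~3 treats Monge--Amp\`ere equations. The two theorems are proved in Section~4.

\section{Manifolds with corners and QALE structures at infinity}

Put $V=\C^m$ and let $\pi:X\to V/G$ be the resolution. We write $z$ for the image of a point under $\pi$. Let $\cL$ be the set of fixed subspaces of subgroups of $G$. It is closed under intersections. Its members other than $V$ have complex codimension at least two, and we denote their union by $\Sigma$. Put $E=\pi^{-1}(\Sigma/G)$ and $\beta=\ddb|z|^2$. Since $\pi$ is crepant, $\beta^m$ is a smooth volume form on $X$.

We recall the following facts from \cite[\S\S1--3]{Jo}. For $U\in\cL$ with pointwise stabilizer $G_U$, there is a crepant resolution $Y_U$ of $U^\perp/G_U$ such that $X$ is locally $U\times Y_U$ away from the members of $\cL$ not containing $U$. Thus $Y_0=X$ and $Y_V$ is a point. A K\"ahler form $\omega$ is QALE if it is asymptotic, at specified rates, to products $\beta_U+\omega_U$, where $\beta_U$ is the flat form of $U$. Apart from Joyce's existence theorem, we use only the following consequence of these rates:
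\begin{equation}\label{qale}
|\nabla^j(\omega-\beta_U-\omega_U)|\lesssim \mu^{-2}\,(1+\dist(z,\Sigma))^{-2-j},\qquad j\ge0 .
\end{equation}
Here $\mu\gg1$ is the distance to the members of $\cL$ not containing $U$. The forms $\omega_U$ are QALE and invariant under the normalizer of $U$. They are Ricci-flat if $\omega$ is. Joyce's theorem \cite[Theorem 3.3]{Jo} states that each K\"ahler class of QALE metrics contains a unique Ricci-flat one. We assume throughout that $X$ carries QALE metrics.

We treat two spaces together.
\begin{itemize}
\item In the \emph{elliptic case}, $M=X$, $\bV=V$ and $Q=2m$. The \emph{subspaces} are the $W\in\cL$, with \emph{fibre} $M_W=Y_W$. All conditions involving $t$ are to be ignored.
\item In the \emph{parabolic case}, $M=X\times[0,\infty)$, $\bV=V\times\R$ and $Q=2m+2$. The last coordinate on $\bV$ is $\sqrt t$. The subspaces are the $U\times0$, with fibre $Y_U\times[0,\infty)$, and the $U\times\R$, with fibre $Y_U$.
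\end{itemize}
The second case is the local product structure of the group $G\times\{\pm1\}$, with $t\mapsto\sqrt t$ in the role of a resolution of $\R/\{\pm1\}$.

\begin{defi}\label{charts}
Given a chain of subspaces $0=W_0\subsetneq W_1\subsetneq\dots\subsetneq W_k$, write points as $(y_1,\dots,y_k,\zeta)$ with $y_j\in W_j\cap W_{j-1}^\perp$ and $\zeta\in M_{W_k}$. Let $\zeta$ range over a relatively compact open set. Let $y_j/|y_j|$ range over a relatively compact open subset of the unit vectors lying in no subspace $W$ with $W_{j-1}\subset W\subsetneq W_j$. Let
\[
x_j=|y_{j+1}|/|y_j|\quad(j<k),\qquad x_k=1/|y_k|
\]
be small. Allowing the $x_j$ to vanish, we obtain the charts of a compact manifold with corners $\oM$.
\end{defi}

These are the usual charts of a many-body compactification \cite{Va,Ko}, and $\overline X$ is the compactification of \cite{CDR}. The function $x_j$ defines a \emph{face} $H_{W_j}$. There is one face for each $G$-orbit of nonzero subspaces, and two faces meet only if the subspaces are nested up to $G$. The hypersurface $\{t=0\}$ is not counted as a face.

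Choose defining functions $x_W$ for the faces. Set $R=\prod x_W^{-1}$, $\ell=x_{\bV}^{-1}$ and $\tau=(1+t)^{1/2}$. Set $\sigma=\ell$ in the elliptic case and $\sigma=\ell\,x_{V\times0}^{-1}$ in the parabolic case. Then
\[
R\approx 1+|z|+\sqrt t,\qquad \sigma\approx1+\dist(z,\Sigma),\qquad \tau^{-1}\approx\prod_U x_{U\times\R},
\]
and $\ell\approx\min(\sigma,\tau)$ in the parabolic case. The following properties are read off from the charts.

\smallskip\noindent\emph{Vector fields.} Let $\partial$ denote any coordinate derivative in the spatial components of $(y,\zeta)$. These span a smooth vector bundle on $\oM$, on which the complex structure is smooth. On $\overline X$, its sections form the QAC Lie structure at infinity. Tensors are always expressed in this bundle. The fields $\ell\partial$ and $\ell^2\partial_t$ are $b$-vector fields, that is, they are smooth and tangent to the faces. Near $H_W$ with $W\neq\bV$, those that differentiate along $W$ are $x_W$ times $b$-vector fields. Indeed, $|y_j|\partial_{y_j}$ is a $b$-vector field and $\ell/|y_j|=\ell x_j\cdots x_k$.

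\smallskip\noindent\emph{Collars.} Let $S$ be the unit sphere of $W$ (its upper half if $W=U\times\R$) blown up along the smaller subspaces. Let $x_S$ be the product of its boundary defining functions, and put $\mu=|y|x_S$ for $y\in W$. This is comparable to the distance to the smaller subspaces. Let $\rho$ be the function $R$ of the fibre $M_W$, with $\rho=1$ if $W=\bV$. A neighbourhood of $H_W$ is the quotient by a finite group of
\[
S\times\oM_W\times[0,c)_x,\qquad x=\rho/\mu .
\]
The faces of $S$ correspond to subspaces smaller than $W$, and the faces of $\oM_W$ to larger ones. Up to smooth positive factors, $R^{-1}=x_Sx\rho^{-1}$. For $W\ne\bV$, the functions $\ell$ and $\sigma$ are, up to such factors, those of the fibre. The one exception is $W=V\times0$, where $\sigma=\mu$.

\smallskip\noindent\emph{A partition of unity.} There is a partition of unity $(\chi_W)$ on $\oM$, indexed by the orbits of subspaces, with the following properties. The function $\chi_0$ has compact support in $M$. For $W\ne0$, the support of $\chi_W$ lies in the collar of $H_W$, and it meets $H_{W'}$ only if $W\subset W'$ up to $G$. To construct it, assign each boundary point to the smallest subspace of its chain.

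\smallskip\noindent\emph{Time.} In the parabolic case, the region $\{t\le1\}$ is $\overline X\times[0,1]$. The projection $\oM\to\overline X$ is smooth, and it pulls defining functions back to smooth positive multiples of monomials in the $x_W$.

\begin{defi}
Fix an additive group $\Lambda$ with $\Z\subset\Lambda\subset\R$. For a weight $\varpi=\prod x_W^{\alpha_W}$, let $\cA_N(\varpi)$ be the space of finite sums of terms
\[
h\prod_W x_W^{s_W}(\log x_W)^{p_W},\qquad h\in C^N(\oM),\quad s_W\in\Lambda,\quad s_W\ge\alpha_W,\quad p_W\in\mathbb N_0 .
\]
We say that its elements have \emph{order} at least $\alpha_W$ at $H_W$. Let $\cO^a_N$ be the space of functions that are $O(R^{-a})$, together with their derivatives by at most $N$ of the fields $\ell\partial$, $\ell^2\partial_t$. An index $\infty$ denotes the intersection over all $N$. These spaces are also used for functions with values in a Banach space.
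\end{defi}

By Taylor's formula and the uniqueness of expansions, $\cA_\infty(\varpi)$ consists exactly of the polyhomogeneous functions in the sense of \cite{Me} whose exponents at $H_W$ lie in $\Lambda\cap[\alpha_W,\infty)$. Such a function is \emph{bounded polyhomogeneous} if its exponents are nonnegative and no logarithm occurs with exponent zero. This class is preserved by $b$-vector fields and by composition with smooth functions. An element of it that vanishes on a face has positive order there.

We have $\cA_N(R^{-a})\subset\cO_N^{a-\varepsilon}$ for every $\varepsilon>0$. Conversely,
\begin{equation}\label{negl}
\cO^K_K\subset\cA_N(\varpi)\qquad\text{if $K$ is large in terms of $N$ and $\varpi$},
\end{equation}
because passing from $\ell\partial$, $\ell^2\partial_t$ to coordinate derivatives on $\oM$ costs a fixed power of $R$ per derivative.

\begin{defi}
A metric $g$ on $X$, depending on $t$ in the parabolic case, is \emph{admissible} if the following hold. It is bounded polyhomogeneous and positive definite on $\oM$. Its restriction to each face $H_W$ is the product of a Euclidean metric with a metric $g_W$ on the fibre, and $g_W$ does not depend on the point of $S$.
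\end{defi}

The metrics $g_W$ are again admissible. All admissible metrics and all QALE metrics are uniformly equivalent, as one sees in each chart. Their volume forms are comparable to $\beta^m$.

We normalize the Laplacian so that $\Delta u=\tr_\omega\ddb u$ for a K\"ahler metric. Put $P=-\Delta_g$ in the elliptic case and $P=\partial_t-\Delta_g$ in the parabolic case. Let $P_W$ be the corresponding operator on $M_W$, and let $P_0$ be the flat operator.

Fix $\delta\in(0,1)$ smaller than all positive exponents of $g$, and put
\[
\cA^a_N=\cA_N(R^{-a}\sigma^{-\delta}).
\]
Fix a cutoff $\chi=\chi(\sigma)$, equal to $1$ for large $\sigma$ and supported where $\dist(z,\Sigma)\ge1$.

\begin{lem}\label{ops}
Let $g$ be admissible.
\begin{enumerate}
\item The operator $\ell^2P$ is a polynomial in $\ell\partial$, $\ell^2\partial_t$ with bounded polyhomogeneous coefficients.
\item In the collar of $H_W$, $W\ne\bV$, the $b$-operator $\ell^2(P-P_W)$ has coefficients in $\cA_\infty(x^\delta)$.
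\item On the support of $\chi$, the coefficients of $\ell^2(P-P_0)$, as a polynomial in $\ell\partial$, are $O(\sigma^{-\delta})$ and lie in $\cA_\infty(\sigma^{-\delta})$.
\item In the parabolic case, $|\partial_tg|\lesssim\tau^{-2-\delta}$.
\end{enumerate}
\end{lem}
\begin{proof}
The first statement is the coordinate formula for $\Delta_g$. For the second, $g$ differs from the product metric by terms of order greater than $\delta$ at $H_W$, and derivatives along $W$ carry a factor $x$. For the third, $g$ is flat on the faces where $\sigma=\infty$. For the last, $\tau^2\partial_t$ is a $b$-vector field which on $H_{U\times\R}$ differentiates along $S$. Hence $\tau^2\partial_tg$ vanishes on all these faces.
\end{proof}

\begin{conv}\label{conv}
Our constructions lose derivatives. We omit the index $N$ from $\cA$ and $\cO$ with the following meaning: \emph{for every $N$ there is an $N'$ such that the hypotheses with index $N'$ imply the conclusion with index $N$.} The functions produced may depend on $N$. The integer $N'$ may depend on $N$, $M$, $g$, $\delta$ and on bounds for the exponents of the weights in the statement. It does not depend on the given functions or on the Banach space of values. A bounded number of such statements can be composed.
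\end{conv}

\section{Linear equations and polyhomogeneity of solutions}

Throughout this section $g$ is admissible. All estimates are linear, so they extend to Banach-valued functions by composing with functionals of norm one.

In the parabolic case, distance means $d=d_X+|t-t'|^{1/2}$ and balls are backward parabolic cylinders. The \emph{mean} of a function on the shell $\{\lambda\le R\le2\lambda\}$ is $\lambda^{-Q}$ times the integral of its absolute value there.

The charts show that $\pi$ is Lipschitz at large scales. Since $\Sigma$ has real codimension at least four, a ball or shell $\Omega$ of size $\lambda\ge1$ satisfies
\begin{equation}\label{volu}
\vol(\Omega\cap\{\sigma\le r\})\lesssim r^4\lambda^{Q-4}\quad(1\le r\le\lambda),\qquad
\int_\Omega\sigma^{-s}\ell^{-2}\lesssim\lambda^{Q-2-s}\log(2+\lambda)\quad(0\le s\le1).
\end{equation}
For the second estimate, use $\ell^{-2}\lesssim\sigma^{-2}+\tau^{-2}$.

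\begin{lem}\label{green}
Let $L$ be either $-\Delta_g$ on $X$, or an operator $\partial_t-b^{-1}\Div(A\nabla\,\cdot)$ on $X\times[0,\infty)$. Here $\Div$ and $\nabla$ refer to Joyce's metric. The function $b$ and the symmetric tensor $A$ are smooth, bounded and uniformly positive, with bounded derivatives on bounded time intervals, and $\int_0^\infty\sup_X|\partial_t\log b|\,dt<\infty$.
\begin{enumerate}
\item Suppose $Lw=0$ in a ball $B$ of radius $\lambda$, with $w=0$ at $t=0$ if $B$ reaches that time. Then $|w|\lesssim\lambda^{-Q}\int_B|w|$ at the centre.
\item The Green operator $\cG$ of $L$, with zero initial data, has a nonnegative kernel bounded by $Cd^{2-Q}$.
\item We have $\cG(1_B\ell^{-2})\lesssim\log^2(2+\lambda)$. For $0<a\le1$, we have $\cG(R^{-a}\ell^{-2})\lesssim R^{-a+\varepsilon}$.
\end{enumerate}
\end{lem}
\begin{proof}
Joyce's metric is Ricci-flat with Euclidean volume growth, so it satisfies the Euclidean Sobolev inequality. So does every uniformly equivalent metric. Statement (1) is then Moser's mean value inequality \cite{SC}. In the parabolic case, extend $w$ by zero to negative times and multiply $|w|$ by $\exp(-\int_0^t\sup|\partial_t\log b|)$. This factor is bounded above and below, and it absorbs the variation of the measure in Moser's energy inequalities.

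For the same reason, the fundamental solution of the parabolic operator has bounded mass at each time. Apply (1) on a cylinder of radius $cd$ that misses the pole. This gives the bound $d^{-Q}d^2$. The elliptic bound follows by integrating the heat kernel in time.

Statement (3) follows from (2) and \eqref{volu}, by decomposing dyadically in $d$ and in $R$.
\end{proof}

By Lemma~\ref{ops}(4), this lemma applies to $P$.

\begin{lem}\label{local}
Suppose $w|_{t=0}=0$, the means of $w$ on shells are $O(\lambda^{-a})$, and $Pw\in\ell^{-2}\cO^{a'}$ with $a'>a$. Then $w\in\cO^a$.
\end{lem}
\begin{proof}
Let $B$ be a ball of radius $cR$ about a point where $R$ is large. Apply Lemma~\ref{green}(1) to $w-\cG(1_BPw)$ and use Lemma~\ref{green}(3). This gives $|w|\lesssim R^{-a}$. Schauder estimates on balls of radius $c\ell$ give the bounds on derivatives.
\end{proof}

We next need two facts about the flat model. Let $\bF$ be $V$, or $V\times\R_t$ with the dilations $(\lambda z,\lambda^2t)$ and the norm $\|(z,t)\|=(|z|^4+t^2)^{1/4}$. The fundamental solution $\Phi$ of $P_0$ is homogeneous of degree $2-Q$, smooth off the origin, and zero for $t<0$. A function is \emph{log-homogeneous} of a given degree if it is a polynomial in $\log\|Z\|$ whose coefficients are homogeneous of that degree. In the next lemma, all functions and measures are $G$-invariant and vanish for $t<0$.

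\begin{lem}\label{flat}
\begin{enumerate}
\item If $f\in C^N(\bF\setminus0)$ is log-homogeneous of degree $-s$, there is a log-homogeneous $v\in C^N(\bF\setminus0)$ of degree $2-s$ with $P_0v=f$.
\item Let $c>0$ with $c\notin\Z$. Let $F$ be a locally finite measure whose total variation on shells is $O(\lambda^{Q-2-c})$. Then $\Phi*F=h+r$, where $h$ is a finite linear combination of derivatives of $\Phi$ of degree greater than $-c$, and $r$ has means $O(\lambda^{-c})$ on large shells.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $F$ be homogeneous of degree zero. The integral $I(\xi)=\Phi*(\|Z\|^{-\xi}F)$ converges for $2<\operatorname{Re}\xi<Q$. It is homogeneous of degree $2-\xi$ and satisfies $P_0I(\xi)=\|Z\|^{-\xi}F$.

For $Z$ near the unit sphere, split the integral smoothly according as the integration variable $Z'$ is small, moderate or large. The moderate part is entire in $\xi$ and $C^N$ in $Z$. For small $Z'$, the kernel $\Phi(Z-Z')$ is smooth. For large $Z'=\lambda^{-1}\theta$, it equals $\lambda^{Q-2}\Phi(\lambda Z-\theta)$, which is smooth in $\lambda$. Taylor's formula in the radial variable therefore continues $I$ meromorphically to $\C$.

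Homogeneity, invariance, the support condition and the equation all persist. The coefficient of $(\xi-s)^p$ in the Laurent series of $I$ is log-homogeneous of degree $2-s$. It solves the equation with right side $(-\log\|Z\|)^p\|Z\|^{-s}F/p!$.

(2) Give $t$ weight two, and let $k$ be the least nonnegative integer greater than $c+2-Q$. The moments of $F$ of weight less than $k$ converge. Let $h(Z)$ be the integral against $F$ of the terms of weight less than $k$ in the Taylor series of $Z'\mapsto\Phi(Z-Z')$.

Let $\|Z\|\approx\lambda$. A shell of size $\lambda'\ll\lambda$ contributes $O(\lambda'^{\,Q-2-c+k}\lambda^{2-Q-k})$ to $r$. For a shell of size $\lambda'\gtrsim\lambda$, the kernel contributes $O(\lambda'^{-c})$ in mean, and a Taylor term of weight $j<k$ contributes $O(\lambda'^{\,Q-2-c+j}\lambda^{2-Q-j})$. Each dyadic sum is $O(\lambda^{-c})$.
\end{proof}

We now state the three linear results.

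\begin{prop}\label{formal}
Let $a,K\in\R$ and $f\in\ell^{-2}\cA^a$. There is $v\in\cA^a$ with $v|_{t=0}=0$ and $Pv-f\in\cO^K$.
\end{prop}

\begin{prop}\label{reg}
Let $0<a<c<a'$. Suppose $w\in\cO^a$, $w|_{t=0}=0$ and $Pw\in\ell^{-2}\cO^{a'}$. Then $w=v+w'$, with $v\in\cA(R^{-2})$, $v|_{t=0}=0$ and $w'\in\cO^c$.
\end{prop}

\begin{thm}\label{exact}
Let $a\le0$ and $f\in\ell^{-2}\cA^a$. There is $v\in\cA^a$ with $v|_{t=0}=0$ and $Pv=f$.
\end{thm}

Theorem~\ref{exact} also holds on the half-line, where $P=\partial_t$, $R=\ell=\tau$ and $\sigma=1$. Indeed, expand $f$ in powers of $\tau^{-1}$ and $\log\tau$ and integrate term by term. The integral of the rapidly decaying remainder is a constant plus a term covered by \eqref{negl}. Constants are allowed because $a\le0$.

We prove the three statements together, by induction on $m$, treating the elliptic case before the parabolic one. We may thus assume Theorem~\ref{exact} on every fibre $M_W$ with $W\ne0,\bV$.

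\begin{proof}[Proof of Proposition~\ref{formal}]
It suffices to arrange that $Pv-f\in\ell^{-2}\cA^{a+\delta}$, and then to iterate.

\emph{Step 1: the lower faces.} Fix a large $K'$. We subtract terms $Pv$ from $f$, with $v\in\cA^a$ and $v|_{t=0}=0$, until $f$ has order at least $K'$ at every face other than $H_{\bV}$. We treat these faces in order of increasing $\dim W$.

Suppose that $f$ has order at least $K'$ at the faces already treated, and order at least $\alpha\ge a$ at $H_W$. In the collar, write each $C^N$ coefficient as its restriction to $x=0$ plus $x$ times a $C^{N-1}$ function. Substitute $x=\rho/\mu$. Modulo terms of order at least $\alpha+\delta$ at $H_W$, this expresses $f$ as a finite sum of terms
\[
T=\mathsf m\,\mu^{-s}(\log\mu)^qF,\qquad \alpha\le s<\alpha+\delta .
\]
Here $\mathsf m$ is a monomial in the defining functions of $S$ and their logarithms, of order at least $K'$. The function $F$ belongs to the space $\ell^{-2}\cA^{a-s}$ of the fibre $M_W$. We regard it as taking values in the Banach space of $C^N$ functions on $S$.

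Since $a-s\le0$, Theorem~\ref{exact} on the fibre gives $F'\in\cA^{a-s}$ with $P_WF'=F$. When $W=V\times0$ we have $\sigma=\mu$, so we replace $a$ by $a+\delta$ in this argument and use the half-line. With $\kappa(x)$ a cutoff equal to $1$ near $x=0$, put
\[
v=\kappa(x)\,\mathsf m\,\mu^{-s}(\log\mu)^qF'.
\]
As $\mu^{-s}=x^s\rho^{-s}$, the function $v$ has order at least $s$ at $H_W$ and at least $K'$ at the faces of $S$. At the faces of the fibre it has the orders required by $\cA^a$. It vanishes at $t=0$: for $W=U\times0$ this comes from $F'$, and for $W=U\times\R$ the collar does not meet $t=0$.

The operator $P_W$ commutes with functions of the point of $W$. Hence $Pv-\kappa T$ is the sum of $(P-P_W)v$ and a commutator with $\kappa$. The commutator vanishes near $H_W$. By Lemma~\ref{ops}, the sum has order at least $\alpha+\delta$ at $H_W$, and the other orders are unchanged.

Sum over the terms $T$ and average over the finite group of the collar. This raises the order of $f$ at $H_W$ by $\delta$ and preserves what was achieved at the earlier faces. After a bounded number of repetitions, the order is at least $K'$.

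\emph{Step 2: the top face.} At $H_{\bV}$ the function $f$ has order at least $a+\delta+2$. Apply the same Taylor step in the collar of $H_{\bV}$, where $x=1/(|y|x_S)$. It gives a finite sum $f_0$ of log-homogeneous functions of degrees $-s$, where
\[
a+\delta+2\le s<a+\delta+3,
\]
such that $f-f_0$ has order at least $a+\delta+3$ at $H_{\bV}$. The angular parts of $f_0$ vanish to high order on the boundary of $S$. For $K'$ large, $f_0$ therefore extends by zero to a $C^N$ function on $\bF\setminus0$. Moreover, away from $H_{\bV}$ the function $\chi f_0$ is covered by \eqref{negl}. Since $\delta<1$, it follows that $f-\chi f_0\in\ell^{-2}\cA^{a+\delta}$.

Lemma~\ref{flat}(1) gives a sum $v_0$ of log-homogeneous functions, of degrees at most $-a-\delta$, with $P_0v_0=f_0$. Put $v=\chi v_0$. On the support of $\chi$, the map $(z/|y_1|,\,t/|y_1|^2)$ is smooth in each chart and stays away from the origin. Hence $v\in\cA(R^{-a-\delta})\subset\cA^a$, and $v|_{t=0}=0$. Finally,
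\[
Pv-\chi f_0=(P-P_0)(\chi v_0)+[P_0,\chi]v_0\in\cA(R^{-a-\delta}\sigma^{-\delta}\ell^{-2}).
\]
This uses Lemma~\ref{ops}(3), and the fact that $\sigma\approx\ell\approx1$ on the support of the commutator. The space on the right is $\ell^{-2}\cA^{a+\delta}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reg}]
We prove the statement for $c<\min(a+\delta,a')$ with $c\notin\Z$, and we arrange in addition that $Pv\in\cO^{a'+2}\subset\ell^{-2}\cO^{a'}$. Then $w-v$ satisfies the hypotheses with $c$ in place of $a$, and the general case follows in a bounded number of steps.

Lift $\chi w$ to $\bF$ and extend it by zero. By Lemma~\ref{ops}(3), the function $F=P_0(\chi w)$ satisfies
\[
|F|\lesssim (R^{-a}\sigma^{-\delta}+R^{-a'})\,\ell^{-2}.
\]
By \eqref{volu}, Lemma~\ref{flat}(2) applies to $F$. The difference $\chi w-\Phi*F$ is annihilated by $P_0$ and its means tend to zero, so it vanishes. Thus $\chi w=h+r$ as in that lemma.

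The terms of $h$ have degree at most $2-Q\le-2$. Those of degree greater than $-a$ must vanish, since $w=O(R^{-a})$. Put $a_1=\max(a,2)$. As in Step 2 above, $\chi h\in\cA(R^{-a_1})$ and $P(\chi h)\in\ell^{-2}\cA^{a_1}$. Proposition~\ref{formal} gives $v_1\in\cA^{a_1}$ such that $v=\chi h-v_1$ satisfies $Pv\in\cO^{a'+2}$. Also $v\in\cA(R^{-2})$ and $v|_{t=0}=0$.

Now
\[
w-v=r+(1-\chi)(w+h)+v_1 .
\]
By Lemma~\ref{flat}(2) and \eqref{volu}, these three terms have means $O(\lambda^{-c})$, $O(\lambda^{-a-4})$ and $O(\lambda^{-a-\delta+\varepsilon})$. Lemma~\ref{local} gives $w-v\in\cO^c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Let $K$ be large. Choose $v_1\in\cA^a$ by Proposition~\ref{formal}, with $f-Pv_1\in\cO^{K+3}$, and put $w=\cG(f-Pv_1)$. Lemmas~\ref{green}(3) and \ref{local} give $w\in\cO^{1/2}$. Proposition~\ref{reg} then gives $w\in\cA(R^{-2})+\cO^K$. This space is contained in $\cA^a$, by \eqref{negl} and because $a\le0$. Take $v=v_1+w$. This completes the induction.
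\end{proof}

\section{Polyhomogeneity of solutions of Monge--Amp\`ere equations}

\begin{thm}\label{MA}
Let $g$ be admissible and, outside a compact subset of $M$, K\"ahler with form $\tilde\omega$. Let $\gamma>0$ and $e\in\cA_\infty(R^{-\gamma}\ell^{-2})$. Let $u\in\cO^\gamma_\infty$ be real, with $u|_{t=0}=0$. Suppose that, outside a compact set, either $Pu=e$ or
\begin{equation}\label{ma}
\partial_tu=\log\frac{(\tilde\omega+\ddb u)^m}{\tilde\omega^m}+e ,
\end{equation}
where the left side is zero in the elliptic case. Then $u$ is polyhomogeneous, with exponents in $\Lambda$ and with positive order at every face.
\end{thm}
\begin{proof}
Put $A(u)=g^{-1}\ddb u$. Outside a compact set the equation reads $Pu=e+\cN(A(u))$, where $\cN=0$ or $\cN(A)=\log\det(1+A)-\tr A$. Take $\delta\le\gamma/2$, so that $e\in\ell^{-2}\cA^\delta_\infty$.

Suppose that for some $a\ge\delta$ we have
\begin{equation}\label{ind}
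u=v+w,\qquad v\in\cA^\delta,\quad v|_{t=0}=0,\quad w\in\cO^a .
\end{equation}
This holds with $v=0$ and $a=\gamma$. We show that it then holds with $a+\delta/4$ in place of $a$.

Let $\cN_k$ be the Taylor polynomial of $\cN$ of degree $k$. It has no constant or linear term. Since $A(u)\in\cO^\gamma_\infty$, for large $k$ we have $Pu-e-\cN_k(A(u))\in\cO_\infty^{a+3}$ on all of $M$. Hence $Pw=f_1+f_2$, where
\[
f_1=e-Pv+\cN_k(A(v))\in\ell^{-2}\cA^\delta,\qquad f_2\in\ell^{-2}\cO^{a+\delta/2}.
\]
Indeed, each term of $\cN_k(A(v+w))-\cN_k(A(v))$ contains a factor $A(w)\in\ell^{-2}\cO^a$ and a second factor in $\cO^{\delta/2}$.

Proposition~\ref{formal} gives $v_1\in\cA^\delta$, vanishing at $t=0$, with $Pv_1-f_1\in\cO^{a+3}$. Then $w-v_1\in\cO^{\delta/2}$ and $P(w-v_1)\in\ell^{-2}\cO^{a+\delta/2}$. By Proposition~\ref{reg},
\[
w-v_1=v_2+w',\qquad v_2\in\cA(R^{-2})\subset\cA^\delta,\quad v_2|_{t=0}=0,\quad w'\in\cO^{a+\delta/4}.
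\]
This proves the claim.

Now fix $N$. Finitely many steps make $a$ so large that \eqref{negl} applies to $w$. The data $u$, $e$ and $g$ have infinite regularity, so by Convention~\ref{conv} these steps can be carried out with any prescribed final index. Thus $u\in\cA^\delta_N$ for every $N$.
\end{proof}

\section{Polyhomogeneity of Ricci-flat metrics and of the K\"ahler--Ricci flow}

We first prove a more precise form of Theorem~\ref{A}. It also provides potentials for the initial metrics of Theorem~\ref{B}.

\begin{thm}\label{pot}
Let $\omega$ be a QALE K\"ahler form on $X$ which is either Ricci-flat or polyhomogeneous. There is a unique function $\varphi$ on $X\setminus E$ with $\omega=\beta+\ddb\varphi$ and with the following property.
\begin{itemize}
\item[$(*)$] For each $U\ne0$, the function $\varphi-\varphi_U$ extends near $H_U$ to a bounded polyhomogeneous function vanishing on $H_U$.
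\end{itemize}
Here $\varphi_U$ is the function associated with $\omega_U$, and $\varphi_V=0$. In particular $\omega$ is admissible. If $\omega$ is Ricci-flat, all exponents are integers.
\end{thm}
\begin{proof}
We argue by induction on $m$. The forms $\omega_U$, $U\ne0$, satisfy the same hypothesis as $\omega$, so the $\varphi_U$ are defined. In the Ricci-flat case we take $\Lambda=\Z$.

The difference of two solutions is pluriharmonic on $V\setminus\Sigma$, hence on $V$, and it tends to zero at infinity. This proves uniqueness. It also shows that $\varphi_U$ is invariant under the normalizer of $U$.

\emph{Step 1: poles.} We use standard facts on currents from \cite{De}. Since $\Sigma$ has codimension at least two, $\omega$ extends from $V\setminus\Sigma$ to a closed positive current on $V$. This current has a $G$-invariant plurisubharmonic potential $|z|^2+\varphi$. By the support theorem, on $X$ we have
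\[
\ddb(|z|^2+\varphi)=\omega+[D]
\]
for a real divisor $D$ supported in $E$. Define $D_U$ on $Y_U$ in the same way.

In the region where $X$ is $U\times Y_U$, we have $D=U\times D'$ for some exceptional divisor $D'$. For a compact curve $C\subset Y_U$, letting $\mu(y)\to\infty$ in \eqref{qale} gives
\[
D'\cdot C=-\int_{\{y\}\times C}\omega\ \longrightarrow\ -\int_C\omega_U=D_U\cdot C .
\]
An exceptional divisor that is numerically trivial on the contracted curves is zero, by the negativity lemma \cite[Lemma 3.39]{KM}. Hence $D'=D_U$, and $\varphi-\varphi_U$ is smooth across $E$ in this region.

\emph{Step 2: an approximation.} Using the partition of unity of Section~1, put
\[
\tilde\varphi=\chi_0\varphi+\sum_{U\ne0}\chi_U\varphi_U,\qquad u=\varphi-\tilde\varphi,\qquad\tilde\omega=\omega-\ddb u .
\]
By Step 1, $u$ is smooth on $X$. Near $H_{U'}$, only terms with $U\subset U'$ occur in $\tilde\varphi-\varphi_{U'}=\sum\chi_U(\varphi_U-\varphi_{U'})$. Property $(*)$ on the spaces $Y_U$ therefore shows that $\tilde\varphi$ satisfies $(*)$. Hence $\tilde\omega$ is bounded polyhomogeneous and restricts to $\beta_U+\omega_U$ on $H_U$. Outside a compact set it is the K\"ahler form of an admissible metric $g$.

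Put $\eta=\ddb u=\omega-\tilde\omega$. By \eqref{qale} and $(*)$, near $H_U$ we have $|(\ell\partial)^j\eta|\lesssim x_U^{\gamma'}\ell^{-2}$, for some $\gamma'>0$ and all $j$. At most $m$ faces meet at a point, so the smallest $x_U$ is $O(R^{-1/m})$. Thus $\eta\in\ell^{-2}\cO_\infty^{2\gamma}$ for some $\gamma\in(0,1/2)$.

\emph{Step 3: decay of $u$.} The Chern--Levine--Nirenberg inequality, applied in the charts, bounds the mass of $\omega\wedge\beta^{m-1}$ on unit balls uniformly. By \eqref{volu}, the form $\eta$, viewed on $V$, has mass $O(\lambda^{Q-2-\gamma})$ on shells. The function $u$ is locally bounded on $V$ and $\Sigma$ has real codimension at least four. A cutoff argument then shows that $\ddb u=\eta$ holds as currents on all of $V$.

By Lemma~\ref{flat}(2), the function $u_1=\Phi*P_0u$ has means $O(\lambda^{-\gamma})$. The function $h=u-u_1$ is harmonic on $V$, and so are the components of $\ddb h$. Their averages against radial bump functions of radius $\lambda$ are $O(\lambda^{-2-\gamma})$, so they vanish. Thus $h$ is the real part of a $G$-invariant entire function, and it is smooth on $X$.

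Subtract $h$ from $\varphi$ and from $u$, leaving $\tilde\varphi$ unchanged. Then $u$ has means $O(\lambda^{-\gamma})$, and $Pu=-\tr_{\tilde\omega}\eta$ outside a compact set. Lemma~\ref{local} gives $u\in\cO^\gamma_\infty$.

\emph{Step 4: the equation.} If $\omega$ is polyhomogeneous, then so is $\eta$, and $Pu\in\cA_\infty(R^{-\gamma}\ell^{-2})$.

Suppose instead that $\omega$ is Ricci-flat. Then $\log(\omega^m/\beta^m)$ is bounded and harmonic, hence constant, and it tends to zero as $\sigma\to\infty$. So $\omega^m=\beta^m$, and the same holds for each $\omega_U$. Outside a compact set, $u$ therefore solves \eqref{ma} with $e=\log(\tilde\omega^m/\beta^m)$. This function is bounded polyhomogeneous and vanishes on every face. At $H_V$ it has order greater than two, because $\tilde\varphi$ has positive order there. After decreasing $\gamma$, we have $e\in\cA_\infty(R^{-\gamma}\ell^{-2})$.

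In both cases Theorem~\ref{MA} applies. Hence $\varphi=\tilde\varphi+u$ satisfies $(*)$.
\end{proof}

This proves Theorem~\ref{A}. We turn to the flow, and from now on $M=X\times[0,\infty)$.

\begin{thm}\label{flow}
Let $\omega$ be a Ricci-flat QALE K\"ahler form on $X$. Let $\psi^0$ be bounded polyhomogeneous on $\overline X$. Assume that its restriction to each $H_U$ is a function $\psi^0_U$ on $\overline Y_U$, that $\psi^0_V=0$, and that $\omega+\ddb\psi^0\ge c\,\omega$ for some $c>0$. Then the solution of
\begin{equation}\label{krf}
\partial_t\psi=\log\frac{(\omega+\ddb\psi)^m}{\omega^m},\qquad\psi|_{t=0}=\psi^0,
\end{equation}
exists for all $t\ge0$ and is bounded polyhomogeneous on $\oM$. It vanishes on the faces $H_{U\times\R}$. On $H_{U\times0}$ it restricts to the solution $\psi_U$ of the same problem for $(Y_U,\omega_U,\psi^0_U)$, where $\psi_V=0$. Its exponents lie in the group generated by $\Z$ and the exponents of $\psi^0$.
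\end{thm}
\begin{proof}
We use induction on $m$. Put $\omega_t=\omega+\ddb\psi$ and $F=\partial_t\psi$. Let $\Delta_t$ be the Laplacian of $\omega_t$.

\emph{Step 1: existence.} The initial metric has bounded geometry, so the flow exists for a short time \cite{Shi}. We use the estimates of Yau and Cao \cite{Cao}. The maximum principle bounds $|\psi|$, and it bounds $|F|$ because $(\partial_t-\Delta_t)F=0$. Since $\omega$ has bounded curvature,
\[
(\partial_t-\Delta_t)(\log\tr_\omega\omega_t-B\psi)\le(C-B)\tr_{\omega_t}\omega+B(m-F).
\]
For $B=C+1$ this bounds $\tr_\omega\omega_t$, so $\omega_t$ is uniformly equivalent to $\omega$.

For a K\"ahler--Ricci flow, uniform equivalence to a fixed metric on a cylinder gives interior bounds on all derivatives. These bounds hold up to $t=0$ if the initial metric is controlled \cite[Corollary 1.2]{SW}. The flow therefore exists for all time, with uniform bounds at unit scale.

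Where $\ell$ is large, a cylinder of radius $c\ell$ lies in a chart and in $\{t>0\}$. Rescaling it and applying the same estimates gives $\omega_t\in\cO^0_\infty$.

\emph{Step 2: decay of the volume ratio.} Write $g(t)$ for the metric of $\omega_t$. Since $\omega_t^m=e^F\omega^m$, we have, up to the normalizing constant of the Laplacian,
\[
\Delta_t=e^{-F}\Div\big(e^Fg(t)^{-1}\nabla\,\cdot\big),\qquad \partial_te^F=\Div\big(g(t)^{-1}\nabla e^F\big).
\]
Lemma~\ref{green} applies to the second equation, with $b=1$. Its kernel is thus $O((t+d_X^2)^{-m})$. Since $\psi^0$ has positive order at $H_V$, we have $|e^F-1|\lesssim\sigma^{-2-\gamma}$ at $t=0$, for some $\gamma\in(0,1)$. The integral of $\sigma^{-2-\gamma}$ over a ball of radius $\lambda$ in $X$ is $O(\lambda^{2m-2-\gamma})$. Summing dyadically gives $|F|\lesssim\tau^{-2-\gamma}$.

Schauder estimates at unit scale give the same bound for $\partial_tF$. This is integrable in time, so Lemma~\ref{green} also applies to $\partial_t-\Delta_t$.

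\emph{Step 3: an approximation.} The theorem holds for the $\psi_U$, $U\ne0$, by induction. By uniqueness, they are invariant under the normalizers. Put
\[
\psi'=\sum_{U\ne0}\chi_{U\times0}\,\psi_U,\qquad \tilde\psi=\psi'+\kappa(t)\big(\psi^0-\psi'|_{t=0}\big),
\]
where $\kappa(0)=1$ and $\kappa=0$ for $t\ge1$.

By the support property of the $\chi_W$, the function $\psi'$ is bounded polyhomogeneous, restricts to $\psi_U$ on $H_{U\times0}$, and vanishes on $H_{U\times\R}$. The correction term vanishes on every face. So $\tilde\psi$ has the same properties, and $\tilde\psi|_{t=0}=\psi^0$.

By Theorem~\ref{pot}, $\omega$ is admissible on $\overline X$, hence on $\oM$. The form $\tilde\omega=\omega+\ddb\tilde\psi$ restricts to a positive product form on each face. Outside a compact subset of $M$, it is therefore the K\"ahler form of an admissible metric $g$. There we set
\[
e=\log(\tilde\omega^m/\omega^m)-\partial_t\tilde\psi .
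\]
This function vanishes on $H_{U\times0}$, because $\psi_U$ solves \eqref{krf}. It vanishes on $H_{U\times\R}$, because $\tilde\psi$ does. At $H_{\bV}$ it has order greater than two. After decreasing $\gamma$, we have $e\in\cA_\infty(R^{-\gamma}\ell^{-2})$ and $|e|\lesssim R^{-\gamma}\ell^{-2}$.

\emph{Step 4: the error.} The function $u=\psi-\tilde\psi$ is bounded, vanishes at $t=0$, and solves \eqref{ma} outside a compact set. There, concavity of $\log\det$ gives
\[
\Delta_tu\le\log(\omega_t^m/\tilde\omega^m)\le\Delta_gu .
\]
Absorbing the compact set into the constant, we obtain on all of $M$
\[
(\partial_t-\Delta_g)u\le CR^{-\gamma}\ell^{-2},\qquad(\partial_t-\Delta_t)u\ge-CR^{-\gamma}\ell^{-2}.
\]
Lemma~\ref{green}(3) applies to both operators. With the maximum principle, it gives $|u|\lesssim R^{-\gamma/2}$.

Equation \eqref{ma} can be written as the linear equation
\[
\partial_tu-a^{j\bar k}u_{j\bar k}=e,\qquad a=\int_0^1\big((1-s)\tilde\omega+s\omega_t\big)^{-1}ds .
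\]
By Step 1, the coefficients are uniformly positive and lie in $\cO^0_\infty$. Schauder estimates give $u\in\cO^{\gamma/2}_\infty$. By Theorem~\ref{MA}, $u$ is polyhomogeneous with positive order at every face. Hence $\psi=\tilde\psi+u$ has all the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Apply Theorem~\ref{pot} to $\omega_0$ and to $\omega$, and let $\psi^0$ be the difference of the two potentials. The forms are cohomologous, so their divisors $D$ have the same intersection numbers with compact curves. By the negativity lemma these divisors coincide, and so do the corresponding $D_U$. Hence $\psi^0$ is smooth on $X$, and the differences of the fibre potentials are smooth on the $Y_U$.

By $(*)$ and induction on $m$, the function $\psi^0$ satisfies the hypotheses of Theorem~\ref{flow}. The form $\omega(t)=\omega+\ddb\psi$ solves the K\"ahler--Ricci flow and is bounded polyhomogeneous on $\oM$. The faces lying over $t=\infty$ are the $H_{U\times\R}$, and $\psi$ vanishes on them. So $\omega(t)-\omega$ and all its derivatives are $O(\tau^{-\gamma})$ for some $\gamma>0$.
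\end{proof}

\end{document}
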